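# Frolov Black Hole Surrounded by Quintessence: Exact Stability Thresholds and a Globally Stable Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Frolov black hole (BH) is a charged relative of the Hayward BH with a length scale $\alpha_0$. In a quintessence field of strength $c$, it has been reported to be globally unstable whatever the values of its parameters. In this paper we examine that statement analytically, for every charge and every state parameter $-1<w<-1/3$. The BHs form two families which never coexist. In both, $\ln T$ is strictly concave in $\ln r_h$, so there is at most one Davies point and there are at most three horizons. The known family is globally unstable for all parameters, according to both its free energy and the total entropy of its horizons. The second family, which appears to be new, has its event horizon in the negative-mass core of the Frolov geometry and can be globally stable. For $w=-2/3$, the published free energy is positive for all BHs if and only if $c^2\alpha_0^2\le 3.728\ldots$. With an entropy that obeys the first law, some charge gives an entire locally stable branch of negative free energy if and only if $(59+11\sqrt{33})/32<c^2\alpha_0^2<16/3$. We also establish a Hawking–Page transition.

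## I. Introduction

Black holes (BHs) carry a temperature and an entropy, and so one may ask whether they are thermodynamically stable. The local question is answered by the specific heat, whose poles are the Davies points [1]. The global question is answered by comparing free energies, as in the work of Hawking and Page [2]. When a cosmological horizon is present, one may instead compare total horizon entropies [3]. For instance, Schwarzschild–de Sitter space has less entropy than de Sitter space [4,5].

These questions have been studied for many regular BHs placed in Kiselev's quintessence [6], which is strictly an anisotropic fluid [7]. Rodrigue et al. [8] treated the Hayward BH [9]. Quyet [10] obtained the existence domain, the first-law entropy and a quartic for the Davies point of the Bardeen BH at $w=-2/3$. Ma and Zhao [11] explained why the area law and the first law conflict for regular BHs. The entropy that restores the first law for the Hayward BH is discussed in Refs. [12,13], and Borissova [14] derived Wald entropies for such metrics in quasi-topological gravity.

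Frolov [15] constructed a charged version of the Hayward metric. Kala et al. [16] studied its thermodynamics and noted the conflict just mentioned, and Nascimento et al. [17] added a cloud of strings. The closest work to ours is that of Gohain et al. [18], who added quintessence with $w=-2/3$. From plots at selected parameter values, they concluded that small BHs are locally stable, that all BHs are globally unstable, and that no model parameter removes this instability.

In this paper we prove those conclusions for the family that they plotted, for all parameters and with explicit bounds. We then show that the conclusions fail for a second family, and we find the exact thresholds. Section II introduces the metric, and Section III obtains the thermodynamic functions. Sections IV and V treat the two families. Section VI summarizes the results and their limits.

## II. Frolov Black Hole

The metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, with

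$$
f=u(r)-r^2\psi,\qquad \psi=\frac{2Mr-q^2}{r^4+(2Mr+q^2)\alpha_0^2},\qquad u=1-cr^s. \tag{1}
$$

Here $s=-(3w+1)\in(0,2)$, $\alpha_0>0$, $c>0$, $q\ge0$ and $M\ge0$. Only $M$ is varied along a thermodynamic family. The dimensionless strength of the quintessence is

$$
\kappa=\alpha_0^2c^{2/s},
$$

which equals $c^2\alpha_0^2$ for $w=-2/3$.

Sections III and IV hold more generally for any mixture

$$
u=1-\sum_i c_ir^{s_i},\qquad c_i>0,\quad 0\le s_i\le2, \tag{2}
$$

with $u(0)>0$ and $u$ not constant. This allows a string cloud ($s_i=0$) and a positive cosmological constant ($s_i=2$). Let $R$ be the unique zero of $u$. We write

$$
\theta=r\frac{d}{dr},\qquad z_n=-\theta^nu,\qquad p=\frac{\alpha_0^2}{r^2},\qquad y=\frac{q^2}{r^2},\qquad x=pu .
$$

Then $z_1,z_2,z_3>0$ and $z_2\le2z_1$. Convexity and concavity always refer to the variable $\ln r$, unless stated otherwise.

At a horizon $x=\alpha_0^2\psi$, and hence $|x|<1$. The function $x$ decreases from $+\infty$ to $0$ on $(0,R]$ and is negative afterwards. All horizons therefore lie beyond the radius $r_m$ at which $x=1$.

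## III. Thermodynamical Parameters

For $r>r_m$, solving $f(r)=0$ for the mass gives

$$
M(r)=\frac{r\,[u+y(1+x)]}{2(1-x)}. \tag{3}
$$

Using $\theta x=-p(2u+z_1)$, we find

$$
\frac{dM}{dr}=\frac{N}{2(1-x)^2},\qquad N=A-yB, \tag{4}
$$

$$
A=u-z_1-3pu^2,\qquad B=1-x^2+2p(2u+z_1).
$$

We now differentiate $f(r,M(r))=0$ and use $\partial_M\psi=2r(1-\alpha_0^2\psi)^2/(r^4+2\alpha_0^2q^2)$. The Hawking temperature $T=f'/4\pi$ becomes

$$
T=\frac{N}{4\pi r(1+2py)}. \tag{5}
$$

For $s=1$ this is Eq. (5) of Ref. [18].

An event horizon is a zero of $f$ with $f'>0$. The set of event horizon radii is thus

$$
I=\{r>r_m:\ M(r)>0,\ N(r)>0\}.
$$

On $I$, the specific heat $C=dM/dT$ has the sign of $\theta T$, and a BH is locally stable when $C>0$. Since $N(R)<0$, the set $I$ splits into two parts. We call the BHs with $r<R$ *ordinary*, and those with $r>R$ *core* BHs.

The first law $dM=T\,dS$ requires

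$$
\frac{dS}{dr}=2\pi r\,\frac{1+2py}{(1-x)^2}. \tag{6}
$$

This differs from the area law whenever $\alpha_0\neq0$, and it fixes $S$ only up to a constant. We call $S$ *admissible* if $0\le S(r_a)\le\pi r_a^2$ at the smallest radius $r_a$ of the family. Both the Nernst value and the area value are allowed.

We shall use three measures of global stability:

$$
\tilde F=M-\frac r2\frac{dM}{dr},\qquad F=M-TS,\qquad \Sigma=S(r_h)+S(r_c)-S(r_0). \tag{7}
$$

For $s=1$, $\tilde F$ is exactly Eq. (10) of Ref. [18]. It uses the area entropy and the temperature conjugate to it. The function $F$ uses the Hawking temperature and Eq. (6). In $\Sigma$, $r_c$ is the next horizon outside the event horizon $r_h$, and $r_0$ is the first horizon of the $M=0$ solution with the same $\alpha_0$, $q$ and $u$. Thus $\Sigma$ is the gain in total entropy over that solution.

## IV. Ordinary Black Holes

### A. Specific Heat

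For $r_m<r<R$ we have $B>0$, so an ordinary horizon lies in $J=\{r<R:A>0\}$. With $\sigma=z_1/u$, the condition $A>0$ reads

$$
0<3x<1-\sigma. \tag{8}
$$

Direct differentiation gives

$$
\begin{aligned}
\theta^2(u-z_1)&=-z_2-z_3,\\
\theta^2(pu^2)&=p\,(4u^2+8uz_1+2z_1^2-2uz_2),\\
\theta^2[py(2u+z_1)]&=py\,(32u+32z_1-10z_2+z_3),\\
\theta^2[y(1-x^2)]&=y\,[4-x^2(6+2\sigma)^2+2p^2(z_1^2+uz_2)].
\end{aligned} \tag{9}
$$

For $r<R$ the first line is negative, and the next two are positive because $z_2\le2z_1$. Hence $A$ is strictly concave there. It is negative near $0$ and near $R$, so $J$ is empty or an interval with $A=0$ at both ends.

On $J$, Eq. (8) gives $x(6+2\sigma)<\frac23(1-\sigma)(3+\sigma)<2$. The last line of Eq. (9) is therefore nonnegative, and $N$ is strictly concave on $J$. Since $N\le0$ at the ends of $J$, the ordinary horizons fill a single interval $(r_a,r_N)$, with $T=0$ at both ends.

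The denominator $r(1+2py)=r+2\alpha_0^2q^2r^{-3}$ of Eq. (5) has a convex logarithm. It follows that $\theta^2\ln T<0$.

**Result 1.** *For any mixture (2), the ordinary family, when it exists, is a single interval with exactly one Davies point. The smaller BHs have $C>0$ and the larger ones have $C<0$.*

The family exists if and only if $J$ is nonempty and $q^2<\sup_J r^2A/B$. For a single component, put $z=cr^s$, so that $p=\kappa z^{-2/s}$. Then $J$ is nonempty if and only if

$$
\kappa<\kappa_-=\max_{0<z<1/(1+s)}\frac{z^{2/s}[1-(1+s)z]}{3(1-z)^2}. \tag{10}
$$

The maximand is below $z/[3(1-z)]$, so $\kappa_-\le1/(3s)$.

### B. Free Energy and Total Entropy

On the ordinary family, $N<u(1-3x)$ and $M\ge ru/[2(1-x)]$. Eq. (4) then gives $\frac r2\,dM/dr<M/2$, that is, $\tilde F>M/2$.

To bound $F$, we first bound the entropy. From $y<A/B$, $A<u(1-3x)$ and $B>1+4x-x^2$, we obtain

$$
\frac{1+2py}{(1-x)^2}<\frac{1+7x}{(1-x)(1+4x-x^2)}<1+4x .
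$$

After clearing the denominator, the last step is $x^2(7-19x+4x^2)>0$, which holds for $0<x\le1/3$.

Since $r^2x$ decreases and $x(r_a)\le1/3$, we have $x\le r_a^2/(3r^2)$. Integrating Eq. (6), every admissible entropy satisfies

$$
S\le\pi r^2+\frac{8\pi}{3}r_a^2\ln\frac r{r_a}\le\Big(1+\frac4{3e}\Big)\pi r^2<\frac32\pi r^2. \tag{11}
$$

Together with $T<u/(4\pi r)$ and $M>ru/2$, this gives $TS<3M/4$.

We now include the cosmological horizon. Because $\psi(r_h)>0$, the function

$$
r^3\psi=\frac{2M-q^2/r}{1+\alpha_0^2(2M/r^3+q^2/r^4)}
$$

is positive and increasing for $r\ge r_h$. Hence $f(R)<0$, so that $r_c<R$. It also follows that $r_hu(r_h)<r_cu(r_c)$.

The ratio

$$
\frac{u(r)}{R^2-r^2}=\sum_ic_i\frac{R^{s_i}-r^{s_i}}{R^2-r^2}
$$

is non-increasing on $(0,R)$, since $r^{s_i}$ is concave as a function of $r^2$. Therefore $r_h(R^2-r_h^2)<r_c(R^2-r_c^2)$, which is

$$
r_h^2+r_hr_c+r_c^2<R^2. \tag{12}
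$$

For $M=0$ we have $f\ge u$, and so $r_0\ge R$. Also $dS/dr>2\pi r$ on $(r_c,R)$, and $dS/dr>0$ beyond $R$. Eqs. (11) and (12) now give

$$
\Sigma<\tfrac32\pi r_h^2-\pi(R^2-r_c^2)<\pi r_h\big(\tfrac12r_h-r_c\big).
$$

**Result 2.** *For any mixture (2) and any admissible entropy, every ordinary BH satisfies*

$$
\tilde F>\frac M2,\qquad F>\frac M4,\qquad \Sigma<-\frac\pi2\,r_hr_c .
$$

The constant $1/2$ in the first bound is approached in the Schwarzschild limit and so cannot be improved. The ordinary family is globally unstable by all three measures.

## V. Core Black Holes

We return to a single component and take $r>R$. A horizon in this region has $\psi<0$. It lies in the core $r<q^2/2M$, where the mass function of the Frolov metric is negative and its centre is of anti-de Sitter type. In particular, $q>0$.

Let us introduce

$$
v=cr^s-1,\qquad \xi=-x=\kappa\,\varphi(v),\qquad \varphi=\frac{v}{(1+v)^{2/s}},
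$$

$$
h=-\theta\ln\xi=2-s-\frac sv,\qquad g=\theta h=(2-h)(2-s-h). \tag{13}
$$

Thus $h$ increases towards $2-s$, while $g>0$ and $\theta g<0$. Eqs. (3) and (5) become

$$
M=\frac{r\,[y(1-\xi)-v]}{2(1+\xi)},\qquad 4\pi T=\frac{q^2\,W}{r^3+2\alpha_0^2q^2/r}, \tag{14}
$$

where $W=N/y=P-E$ and

$$
P=\xi^2+2\xi h-1,\qquad E=\frac{v(3-h+3\xi)}{y}=\frac{r^2[(1+s)cr^s-1]+3\alpha_0^2v^2}{q^2}. \tag{15}
$$

The last form shows that $E$ is positive, increasing and convex.

A core horizon needs $M>0$, which forces $\xi<1$. It also needs $P>0$, which then forces $h>0$. We may therefore work on the half-line $H=\{h>0\}$, on which $\xi$ decreases to zero.

### A. Temperature and Horizons

With $a=h^2+h\xi-g$, we find

$$
\theta P=-2\xi a,\qquad \theta^2P=2\xi\big[(3h+\xi)a-h(2h^2+2h\xi+\xi^2)+\theta g\big]. \tag{16}
$$

Two properties follow on $H$.

(a) If $\theta P\ge0$, then $a\le0$ and so $\theta^2P<0$.

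(b) Where $\xi<1$ and $P>0$, we have $\theta^2\ln P<0$. This is immediate if $\theta^2P\le0$, because (a) excludes $\theta P=\theta^2P=0$. Otherwise we use $P<2\xi h$ and $\theta g<0$ to obtain

$$
\begin{aligned}
(\theta P)^2-P\,\theta^2P&>4\xi^2\big[a^2-h(3h+\xi)a+h^2(2h^2+2h\xi+\xi^2)\big]\\
&=4\xi^2\big[(g^2-gh\xi+h^2\xi^2)+gh^2\big]>0 .
\end{aligned}
$$

By (a), $\theta W\ge0$ implies $\theta^2W<0$. Every critical point of $P$ or of $W$ on $H$ is thus a strict maximum. Each of the sets $\{P>0\}$ and $\{W>0\}$ in $H$ is therefore empty or an interval, and the second is bounded because $W\to-\infty$.

The mass increases on $\{W>0\}$, so the core horizons fill a single interval $(r_a,r_N)$. At $r_N$ we have $T=0$. At $r_a$ there are two possibilities:

- (i) $M>0$ and $T=0$;
- (ii) $M=0$.

The point $h=0$ cannot be $r_a$, since $M\ge0$ implies $P<0$ there.

Next we show that $\theta^2\ln W<0$ on this interval. This is clear where $\theta^2P\le0$. Where $\theta^2P>0$, property (a) gives $\theta W<\theta P<0$, and property (b) gives

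$$
W\,\theta^2W<P\,\theta^2P<(\theta P)^2<(\theta W)^2 .
$$

The denominator in Eq. (14) has a convex logarithm, so $\theta^2\ln T<0$ once again.

The thresholds below all have a common form. For a positive function $\chi(h)$, define

$$
K[\chi]=\inf_{H}\frac{\chi(h)}{\varphi(v)}. \tag{17}
$$

Then $\xi>\chi(h)$ somewhere on $H$ if and only if $\kappa>K[\chi]$.

A given radius is a core horizon for all large $q$ when $\xi<1$ and $P>0$ there. Such a radius exists whenever $P>0$ somewhere on $H$. Indeed $P\to-1$ at infinity, and $\xi<1$ at the right end of $\{P>0\}$. Core BHs therefore exist for some $q$ if and only if

$$
\kappa>\kappa_+=K\big[\sqrt{1+h^2}-h\big]. \tag{18}
$$

Bernoulli's inequality gives $\varphi<s/2$. Since $h<2$, we obtain $\kappa_+\ge2(\sqrt5-2)/s>1/(3s)\ge\kappa_-$. The two families never coexist, and so $I$ itself is an interval.

Finally, suppose that some mass $M>0$ had four consecutive horizons. Each of the three gaps between them would contain a point with $M(r)>0$ and $dM/dr>0$. The interval $I$ would then contain the closed middle gap. This is impossible, because $M(r)$ is strictly increasing on $I$.

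**Result 3.** *For all $\alpha_0$, $c$, $q$ and $w$, the set $I$ is empty or an interval, and $\ln T$ is strictly concave in $\ln r$ on it. There is at most one Davies point, and a solution with $M>0$ has at most three horizons. Ordinary BHs exist for some $q$ if and only if $\kappa<\kappa_-$. Core BHs exist for some $q$ if and only if $\kappa>\kappa_+$.*

### B. Specific Heat

Eq. (14) gives $\theta\ln T<1+\theta W/W$, and $\theta\ln T\to1+\theta P/P$ as $q\to\infty$. Since $E+\theta E>0$, a radius in $H$ is a locally stable horizon for some $q$ if and only if

$$
\xi<1,\qquad P>0,\qquad P+\theta P>0. \tag{19}
$$

The maximum of $\xi$ occurs at $h=0$. It is below $1$ precisely when

$$
\kappa<\kappa_*=\frac{2-s}{s}\Big(\frac2{2-s}\Big)^{2/s}. \tag{20}
$$

Suppose first that $\kappa_+<\kappa<\kappa_*$. Then $P$ rises from a negative value at $h=0$ to positive values, so Eq. (19) holds somewhere.

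Suppose next that $\kappa\ge\kappa_*$. Let $r_1$ be the radius with $\xi=1$ and $h\ge0$. There,

$$
P=2h,\qquad P+\theta P=2(g-h^2)=2\,[2(2-s)-(4-s)h].
$$

The value of $h$ at $r_1$ increases with $\kappa$. The last expression vanishes at $v=s(4-s)/(2-s)^2$, and so it is positive precisely when

$$
\kappa<\kappa_L=\frac{(2-s)^2}{s(4-s)}\Big(\frac2{2-s}\Big)^{4/s}. \tag{21}
$$

Note that $\kappa_L>\kappa_*$. If $\kappa<\kappa_L$, then Eq. (19) holds just beyond $r_1$. If $\kappa\ge\kappa_L$, then by property (b) the quantity $1+\theta P/P$ decreases from a nonpositive value at $r_1$, and Eq. (19) never holds.

**Result 4.** *Locally stable core BHs exist for some $q$ if and only if $\kappa_+<\kappa<\kappa_L$.*

### C. Free Energy

We begin with the free energy of Ref. [18]. From Eqs. (4), (14) and (15),

$$
\tilde F=\frac{rv}{4(1+\xi)^2}\Big[1-h+\xi+\frac yv\,G\Big],\qquad G=3(1-\xi^2)-2\xi h. \tag{22}
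$$

The function $G$ is negative somewhere on $H$ if and only if

$$
\kappa>\tilde\kappa=K\Big[\tfrac13\big(\sqrt{9+h^2}-h\big)\Big]. \tag{23}
$$

Let $\kappa>\tilde\kappa$. Since $G\to3$ at infinity, the set $\{G<0\}$ has a finite supremum. At that point $G=0$, so $\xi<1$ and $P=2(1-\xi^2)>0$. Nearby radii with $G<0$ are then event horizons with $\tilde F<0$ for all large $q$. As $M$ grows like $q^2$, these BHs eventually obey the restrictions $q\le M$ and $\alpha_0\le\sqrt{16/27}\,M$ of Ref. [18].

Now let $\kappa\le\tilde\kappa$, so that $G\ge0$ and $\xi<1$ throughout $H$. We claim that $h<4(1-\xi)$ on $H$. If this failed at some point, then $h<2$ would give $\xi>1/2$, and $G\ge0$ would give $\xi\le3/5$. Hence $h\ge8/5$ at that point. At the smaller radius where $h=1$, the value of $\ln\xi$ would be larger by at least

$$
\int_1^{8/5}\frac{h\,dh}{g}>\int_1^{8/5}\frac{dh}{(2-h)^2}=\frac32>\ln2 .
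$$

This would give $\xi>1$, a contradiction.

Since $M>0$ means $y/v>1/(1-\xi)$, the bracket in Eq. (22) is at least

$$
1-h+\xi+\frac G{1-\xi}=\frac{1+\xi}{1-\xi}\,\big[4(1-\xi)-h\big]>0 .
$$

Together with Result 2, this gives the exact domain of validity of the reported instability.

**Result 5.** *The free energy $\tilde F$ is positive for every BH of every charge if and only if $\kappa\le\tilde\kappa$.*

We turn to the first-law free energy, which obeys $dF=-S\,dT$. In case (i), $F\to M(r_a)>0$ at the start of the locally stable branch. In case (ii), $T$ increases along that branch from $M=0$, so that

$$
S\ge\int_0^M\frac{dM'}{T(M')}>\frac MT . \tag{24}
$$

Thus a nonempty stable branch has $F<0$ throughout exactly in case (ii). This criterion does not depend on the admissible constant in $S$.

Where $\xi<1$, the mass has the sign of $q^2-Z$, with

$$
Z=\frac{r^2v}{1-\xi},\qquad \theta\ln Z=4-\frac h{1-\xi}. \tag{25}
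$$

Case (ii) needs $Z$ to decrease somewhere, and hence it needs

$$
\kappa>\kappa_0=K\big[1-h/4\big]. \tag{26}
$$

Since $\varphi$ is stationary at $h=0$ while $1-h/4$ decreases, $\kappa_0<\kappa_*$. We now construct case (ii) in the two remaining ranges.

For $\kappa_*\le\kappa<\kappa_L$, choose $q$ as in Result 4. Eq. (14) gives $M(r_1)<0$. There is therefore a point between $r_1$ and $I$ with $M<0$ and $W>0$. The interval $\{W>0\}$ then contains a zero of $M$, and this zero is $r_a$.

For $\kappa_0<\kappa<\kappa_*$, the analytic function $Z$ rises from zero at $r=R$ and has a first local maximum at some radius $\hat r$. Put $q_0^2=Z(\hat r)$. At $q=q_0$ the mass is positive on $(r_m,\hat r)$ and has a strict local minimum $M=0$ at $\hat r$. Hence $r_a=\hat r$, and $T$ rises from zero there. This is case (ii) with a nonempty stable branch.

**Result 6.** *There is a charge for which the locally stable branch is nonempty and has $F<0$ throughout if and only if $\kappa_0<\kappa<\kappa_L$. This holds for every admissible entropy.*

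### D. Hawking–Page Transition

A phase transition requires a competing solution without a BH. Keep $\kappa_0<\kappa<\kappa_*$ and take $q>q_0$.

For $r>R$, both $M$ and $W$ increase with $q$. So $\hat r\in I$, and $M>0$ on all of $(r_m,r_N)$, which is case (i). Beyond $r_N$ the mass decreases to $-\infty$ with a nonzero derivative. The $M=0$ solution thus has only a cosmological horizon $r_0$. It is the competing phase, with $F=0$.

For a horizon radius $\bar r>\hat r$, let $\Delta S=S(\bar r)-S(\hat r)$. Since $S(\hat r)\ge0$,

$$
F(\bar r)\le M(\bar r)-T(\bar r)\,\Delta S,\qquad \Sigma(\bar r)\ge\Delta S-[S(r_0)-S(r_c)]. \tag{27}
$$

We first evaluate the right-hand sides at $q=q_0$, with $\bar r$ close to $\hat r$. The first is negative by Eq. (24). The second equals

$$
\int_0^{M(\bar r)}\Big(\frac1T-\frac1{T_c}\Big)dM ,
$$

where $T_c=|T(r_c)|$. It is positive, because $T\to0$ while $T_c\to|T(r_0)|>0$ as $M\to0$.

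Both right-hand sides are continuous in $q$, since $r_c$ and $r_0$ are simple roots. So is $\theta T(\bar r)$. For $q$ slightly above $q_0$, the BH of radius $\bar r$ is therefore locally stable, with $F<0$ and $\Sigma>0$.

Along the stable branch, $F$ decreases strictly from $M(r_a)>0$. It thus vanishes at exactly one temperature $T_{HP}$, which lies below the Davies temperature $T_D$. The latent heat there is $T_{HP}S=M>0$. At any common temperature, the large and small BHs satisfy

$$
F_{\rm large}-F_{\rm small}=\int_T^{T_D}(S_{\rm large}-S_{\rm small})\,dT'>0 .
$$

**Result 7.** *Let $\kappa_0<\kappa<\kappa_*$. For an open interval of charges and every admissible entropy, there is a first-order Hawking–Page transition. For $T_{HP}<T<T_D$, the small BH has the least free energy among the competing phases. Some locally stable BHs also have more total entropy than the solution without a BH.*

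### E. Parameter Constraints

Let us evaluate the thresholds at $w=-2/3$, that is, $s=1$. The maximum in Eq. (10) occurs where $z^2-3z+1=0$. In Eq. (17) we have $1/\varphi=(2-h)^2/(1-h)$ with $0<h<1$, so the minimum occurs where

$$
-\frac{d\ln\chi}{dh}=\frac h{(1-h)(2-h)} .
$$

For $\kappa_+$, $\tilde\kappa$ and $\kappa_0$, this condition reads respectively

$$
h^3=2(1-h)^3,\qquad 3h^3-2h^2+6h-2=0,\qquad 2h^2-7h+2=0 .
$$

Each equation has a single root in $(0,1)$. Table I lists the resulting values, with $\tilde h\approx0.3529$ denoting the root of the second equation.

**Table I.** Thresholds in $\kappa=c^2\alpha_0^2$ for $w=-2/3$.

| Threshold | Exact value | Approximate value | Meaning |
|---|---|---|---|
| $\kappa_-$ | $(5\sqrt5-11)/6$ | 0.0301 | ordinary BHs end |
| $\kappa_+$ | $3\sqrt[3]{4}-2$ | 2.762 | core BHs begin |
| $\tilde\kappa$ | $\dfrac{(2-3\tilde h)(2-\tilde h)^2}{3\tilde h(1-\tilde h)}$ | 3.728 | $\tilde F$ can be negative |
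| $\kappa_0$ | $(59+11\sqrt{33})/32$ | 3.818 | $F$ can be negative on a whole stable branch |
| $\kappa_*$ | $4$ | 4 | upper end of the range in Result 7 |
| $\kappa_L$ | $16/3$ | 5.333 | local stability ends |

An explicit example is

$$
\alpha_0=1,\qquad c=2,\qquad q=54,\qquad M=\tfrac{1917}{34},\qquad r_h=\tfrac32 .
$$

Here $v=2$, $\xi=8/9$, $h=1/2$ and $y=1296$, which give

$$
W=\tfrac{2609}{3888},\qquad \theta W=\tfrac2{27},\qquad \tilde F=-\tfrac{80973}{2312}.
$$

The denominator in Eq. (14) is decreasing at $r_h$, so $T>0$ and $C>0$. As $\kappa=\kappa_*$, this is case (ii), and $F<0$ as well. The ratios $q/M\approx0.96$ and $\alpha_0/M\approx0.018$ lie in the ranges allowed in Ref. [18], while $cM\approx113$.

## VI. Conclusion

In this paper we classified the event horizons of the Frolov BH in quintessence for all parameter values. They form a single interval on which $\ln T$ is strictly concave in $\ln r_h$, so multiple Davies points do not occur.

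In the first part, we proved that the ordinary BHs are locally stable when small and are always globally unstable. This turns the graphical finding of Ref. [18] into explicit inequalities. It also extends that finding to the first-law entropy, to the total entropy, and to mixtures of quintessence, string clouds and a positive cosmological constant.

In the second part, we showed that the instability does depend on the parameters. Strong quintessence creates a second family of BHs in the charged core. We found exact thresholds for its existence, its local stability and the sign of the published free energy, together with a window of global stability and a Hawking–Page transition.

These results have three limits. First, core BHs require $cr^s>1$ at the horizon and $\kappa>\kappa_+$, far above the couplings considered in Ref. [18]; at those couplings Results 1 and 2 apply. Second, global stability refers to the family (1) with $M\ge0$ and the measures (7), and we make no claim about dynamical perturbations. Third, for $\kappa_+<\kappa\le\kappa_0$ we have not determined when $F$ is negative on only part of the stable branch, a question that involves the constant in the entropy.
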